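\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}

\newcommand\bC{{\mathbb C}}
\newcommand\bH{{\mathbb H}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\CS{{\mathcal S}}
\newcommand\CH{{\mathcal H}}
\newcommand\bA{{\mathbf A}}
\newcommand\bB{{\mathbf B}}
\newcommand\wti[1]{{\widetilde{#1}}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\res{\operatorname{res}}
\newcommand\im{\operatorname{im}}
\newcommand\triv{\mathsf{triv}}
\newcommand\sgn{\mathsf{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{subsection}

\begin{document}

\title[Harmonic spinors and universal tensor squares]{Harmonic spinors and universal tensor squares for the double covers of symmetric and alternating groups}
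\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every irreducible spin representation of the symmetric group $S_n$ can be realized in the kernel of a Dirac operator for the graded affine Hecke algebra. We view this kernel as a space of harmonic spinors on a finite set, and prove a surjectivity theorem for products of harmonic spinors. It follows that the double cover of $S_n$ for $n\ge14$, and that of $A_n$ for $n\ge20$, has an irreducible spin representation whose tensor square contains every irreducible representation of $S_n$, respectively $A_n$. Apart from the smaller values of $n$, this settles two conjectures of Bessenrodt. We also deduce her spin Saxl conjecture, in all cases, from the recently proved conjecture of Saxl.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\begin{small}\tableofcontents\end{small}

\section{Introduction}

\subsection{}
Call a complex representation of a finite group \emph{universal} if it contains every irreducible representation. Heide, Saxl, Tiep and Zalesski \cite{HSTZ} showed that the tensor square of the Steinberg representation of a finite simple group of Lie type is universal, except for one family of unitary groups. They conjectured that alternating groups also have universal tensor squares. For $S_n$, Saxl proposed the staircase $\rho_k=(k,k-1,\dots,1)$, see \cite{PPV}. After partial results such as \cite{Ik,LS}, Saxl's conjecture was proved in \cite{OAI1} (see also \cite{Sl}), and universal tensor squares for general symmetric groups were obtained in \cite{OAI2}.

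The tensor square of a spin representation of the double cover $\wti S_n$ is a representation of $S_n$, so the same questions make sense for spin representations. These are labelled by the strict partitions $\lambda$ of $n$. Say that $\lambda$ is \emph{even} or \emph{odd} according to the parity of its number of even parts. An even $\lambda$ labels one irreducible representation $\langle\lambda\rangle$. An odd $\lambda$ labels two, $\langle\lambda\rangle_\pm$, which have the same irreducible restriction to $\wti A_n$. Bessenrodt \cite{Be2} made the following conjectures.
\begin{enumerate}
\item[(A)] (Spin Saxl conjecture.) The square of $\langle 2k-1,2k-3,\dots,1\rangle$ is universal for $S_{k^2}$.
\item[(B)] For $n\ge4$, $n\ne5$, there is an even $\lambda$ such that the square of $\langle\lambda\rangle$ is universal for $S_n$.
\item[(C)] For $n\ge5$, the square of some irreducible spin representation of $\wti A_n$ is universal for $A_n$.
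\end{enumerate}
The evidence in \cite{Be2} consists of calculations for small $n$ and of a criterion that detects a constituent from a nonzero character value. As far as we know, none of the three statements had been established for infinitely many $n$.

\subsection{}
Put $\Sigma^\lambda=\langle\lambda\rangle$ if $\lambda$ is even, and $\Sigma^\lambda=\langle\lambda\rangle_+\oplus\langle\lambda\rangle_-$ if $\lambda$ is odd. Our main result concerns (B) and (C).

\begin{theorem}\label{t:main}
\begin{enumerate}
\item For every $n\ge4$ other than $5,7,11,13$, there is an even strict partition $\lambda$ of $n$ such that $\langle\lambda\rangle\otimes\langle\lambda\rangle$ is universal for $S_n$.
\item For every $n\ge20$, there is an odd strict partition $\lambda$ of $n$ such that $\Sigma^\lambda\otimes\Sigma^\lambda$ is universal for $S_n$. Hence the square of the irreducible representation $\langle\lambda\rangle_+|_{\wti A_n}$ is universal for $A_n$.
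\end{enumerate}
\end{theorem}

The partitions are explicit, and the proof uses neither machine calculation nor the theorems of \cite{OAI1,OAI2}. It does not cover $n=7,11,13$ in (B), or ten values $n\le19$ in (C), listed in Remark \ref{r:small}. Those cases are finite character table calculations, of the kind on which the conjectures were based, and we have not repeated them.

For (A) we do use Saxl's conjecture, and the deduction is short.

\begin{theorem}\label{t:saxl}
For every $k\ge1$, the representation $\Sigma^\lambda\otimes\Sigma^\lambda$ is universal when $\lambda=(2k-1,2k-3,\dots,1)$ and when $\lambda=(2k,2k-2,\dots,2)$.
\end{theorem}

\subsection{}
Our setting is close to that of Ciubotaru, Opdam and Trapa \cite{COT}. There, genuine representations of the pin cover of a Weyl group arise as indices of Dirac operators on spaces $X\otimes\CS$, with $X$ a module for the graded affine Hecke algebra and $\CS$ a spin module. Since the square of $\CS$ is the exterior algebra, the inner product of two indices can be computed from the modules $X$. That inner product is the multiplicity of the trivial representation in a tensor product. We borrow the spaces $X\otimes\CS$ and the squaring of $\CS$, and use Sergeev duality to find the other constituents.

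When $X$ is induced, the kernel $\CH^\lambda$ of the Dirac operator consists of sections of a vector bundle over a set of cosets of $S_n$. We call these sections \emph{harmonic spinors}. Two of them can be multiplied fibre by fibre, and Theorem \ref{t:main} rests on the following fact.

\begin{theorem}\label{t:product}
Let $\lambda=(\beta^1|\cdots|\beta^t)$ be admissible in the sense of Definition \ref{d:blocks}, and let $n_i=|\beta^i|$. Multiplication of harmonic spinors is a surjection
\[
\CH^\lambda\otimes\CH^\lambda\longrightarrow
\Ind_{S_{n_1}\times\dots\times S_{n_t}}^{S_n}
\bigl((\CH^{\beta^1}\otimes\CH^{\beta^1})\boxtimes\dots\boxtimes(\CH^{\beta^t}\otimes\CH^{\beta^t})\bigr).
\]
\end{theorem}

The proof, in section \ref{s:products}, constructs pairs of harmonic spinors whose supports meet in a single coset. The main blocks $\beta^i$ come from modules on which the Dirac operator is zero. Their squares are studied in section \ref{s:rect}, and the blocks are assembled in section \ref{s:universal}.

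Several ingredients are due to others. Isolating one term by two support conditions is the idea of Ikenmeyer's dominance theorem \cite{Ik} and of its extension in \cite{LS}. The device of detaching two rows at a time, in order to obtain all shapes with four rows, we recall from \cite{OAI1}. Proposition \ref{p:rect} is known, see \cite{Be1,BC}. Connections between Saxl's conjecture and spin representations of Weyl groups are also explored in \cite{CGO}.

\begin{notation}
We write $[\mu]$ for the irreducible $S_n$-module labelled by $\mu$. For modules $U,U'$, we write $U^2=U\otimes U$, and $U\sim U'$ if they have the same irreducible constituents. The number of parts of $\mu$ is $\ell(\mu)$, and the side of its Durfee square is $d(\mu)$. Partitions are padded with zeros when convenient. Thus a sequence of nonnegative integers is a strict partition if each nonzero entry after the first entry is smaller than its predecessor.
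\end{notation}

\section{Preliminaries: spin representations}

\subsection{The double cover}
Let $A$ be a set with $n$ elements. Let $C(A)$ be the complex Clifford algebra with anticommuting generators $c_p$, $p\in A$, where $c_p^2=-1$. The elements $-1$ and $(c_p-c_q)/\sqrt2$, $p\ne q$, generate a double cover $\wti S_A$ of the symmetric group $S_A$. A \emph{spin} representation is one on which $-1$ acts by $-1$.

Let $\CS=\CS_A$ be $C(A)$ with the action by left multiplication. The square of its character at a lift of $w\in S_A$ is $2^n\det_{\bC^A}(1+w)$. Therefore
\begin{equation}\label{e:square}
\CS^2\sim\bigoplus_{j=0}^n\wedge^j\bC^n=\bigoplus_{j=0}^n\Ind_{S_{n-j}\times S_j}^{S_n}(\triv\boxtimes\sgn).
\end{equation}
The constituents of this module are the $[\pi]$ with $d(\pi)\le1$.

For $P\subset A$ and a strict partition $\kappa$ of $|P|$, let $e_{P,\kappa}$ be the central idempotent of $\bC[\wti S_P]$ attached to the constituents of $\Sigma^\kappa$. A vector in a spin representation of $\wti S_A$ has \emph{type $\kappa$ on $P$} if $e_{P,\kappa}$ fixes it. When $P=A$ we just say that it has type $\kappa$. Since $\Sigma^\kappa\otimes\sgn\cong\Sigma^\kappa$, the element $e_{P,\kappa}$ involves only lifts of even permutations. Idempotents attached to nested sets, or to disjoint sets, therefore commute.

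\begin{theorem}[{\cite[section 8]{St}}]\label{t:branch}
Suppose a nonzero vector has type $\kappa$ on $P\sqcup P'$, type $\alpha$ on $P$, and type $\gamma$ on $P'$. Then $\alpha\subset\kappa$. If $\alpha=(\kappa_1,\dots,\kappa_b)$, then $\gamma=(\kappa_{b+1},\kappa_{b+2},\dots)$.
\end{theorem}

These are special cases of the shifted Littlewood--Richardson rule: $Q_\gamma$ must occur in the skew Schur $Q$-function $Q_{\kappa/\alpha}$.

A \emph{path} to $\lambda$ is a chain of strict partitions $\emptyset=\kappa^0\subset\dots\subset\kappa^n=\lambda$ with $|\kappa^p|=p$. Let $g^\lambda$ be the number of paths to $\lambda$.

\subsection{Spinor-valued functions on words}
A \emph{word} is a map $x:A\to\{1,\dots,m\}$. Its \emph{content} is the sequence of sizes of its fibres. Let $M^\beta$ be the permutation module on the words of content $\beta$. We regard $M^\beta\otimes\CS$ as the space of $\CS$-valued functions on these words. For $1\le i<j\le m$ define \emph{raising operators} by
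\begin{equation}\label{e:raise}
(E_{ij}f)(x)=\sum_{x(p)=i}f(x^{p\to j}),\qquad
(\overline E_{ij}f)(x)=\sum_{x(p)=i}c_p\,f(x^{p\to j}),
\end{equation}
where $x^{p\to j}$ is $x$ with its value at $p$ changed to $j$.

\begin{definition}
For a strict partition $\lambda$ of $n$, let $\CH^\lambda=\CH^\lambda(A)$ be the space of vectors of type $\lambda$ in $M^\lambda\otimes\CS$.
\end{definition}

\begin{theorem}[{\cite{Se,Ya}, \cite[Chapter 3]{CW}}]\label{t:sergeev}
\begin{enumerate}
\item If $M^\beta\otimes\CS$ has a nonzero vector of type $\kappa$, then $\beta_1+\dots+\beta_b\le\kappa_1+\dots+\kappa_b$ for all $b$. In particular $\ell(\kappa)\le m$.
\item The joint kernel of the raising operators on $M^\beta\otimes\CS$ is $\CH^\beta$ if $\beta$ is a strict partition, and zero otherwise.
\item $\dim\CH^\lambda=g^\lambda\dim\CS$.
\end{enumerate}
\end{theorem}

This is Sergeev duality. The space $\bigoplus_\beta M^\beta\otimes\CS$ is $(\bC^{m|m})^{\otimes n}$, decomposed into weight spaces for the queer Lie superalgebra $\mathfrak q(m)$. Up to scalars, the operators (\ref{e:raise}) are the positive root vectors. The vectors of type $\kappa$ form the isotypic component of highest weight $\kappa$.

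The space $\CH^\lambda$ is graded by the parity of $\CS$, and lifts of odd permutations reverse the grading. So $\CH^\lambda\otimes\sgn\cong\CH^\lambda$, and $\CH^\lambda\sim\Sigma^\lambda$.

\section{Preliminaries: Dirac operators in type $A$}

\subsection{Harmonic spinors}
Take $A=\{1,\dots,n\}$ and write $s_{pq}$ for the transpositions. The graded affine Hecke algebra $\bH$ is generated by $\bC[S_n]$ and commuting elements $\epsilon_1,\dots,\epsilon_n$ with sum zero. For $s=s_{p,p+1}$ the relations are $s\epsilon_p=\epsilon_{p+1}s+1$, and $s\epsilon_q=\epsilon_qs$ if $q\ne p,p+1$. The Dirac operator of an $\bH$-module $X$ is
\begin{equation}
D=\sum_p\wti\epsilon_p\otimes c_p\ \text{ on }X\otimes\CS,\qquad
\wti\epsilon_p=\epsilon_p-\frac12\sum_{q>p}s_{pq}+\frac12\sum_{q<p}s_{pq}.
\end{equation}
For a partition $\kappa$, let $\nu_\kappa$ be the concatenation of the strings $(\frac{\kappa_i-1}2,\frac{\kappa_i-3}2,\dots,\frac{1-\kappa_i}2)$. The orbit $S_n\nu_\kappa$ determines $\kappa$.

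\begin{theorem}[{\cite{BCT,Ci}, see also \cite[sections 3 and 4]{COT}}]\label{t:dirac}
Let $X$ be a finite-dimensional $\bH$-module with central character $S_n\nu$.
\begin{enumerate}
\item $D^2$ acts on the vectors of type $\kappa$ by $\langle\nu_\kappa,\nu_\kappa\rangle-\langle\nu,\nu\rangle$.
\item If type $\kappa$ occurs in the Dirac cohomology $\ker D/(\ker D\cap\im D)$, then $\nu\in S_n\nu_\kappa$.
\end{enumerate}
\end{theorem}

The module $M^\lambda$ extends to a unitary $\bH$-module with central character $S_n\nu_\lambda$, by unitary induction from the trivial module of a parabolic subalgebra. For this module $D$ is self-adjoint, so Theorem \ref{t:dirac} gives $\CH^\lambda=\ker D$. This explains the name harmonic spinors.

\subsection{Modules with zero Dirac operator}
For $a\ge b\ge1$, put
\[
\eta(a,b)=(a+b-1,\,a+b-3,\dots,\,a-b+1).
\]

\begin{proposition}[\cite{Be1,BC}]\label{p:rect}
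We have $[a^b]\otimes\CS\sim\Sigma^{\eta(a,b)}$.
\end{proposition}

\begin{proof}
Extend $[a^b]$ to $\bH$ by $\epsilon_p\mapsto\frac{a-b}2-\sum_{q<p}s_{pq}$. The eigenvalues of the Jucys--Murphy elements are the contents of the boxes of $(a^b)$. Grouping the boxes into principal hooks shows that the central character is $S_n\nu_{\eta(a,b)}$.

The rectangle has one removable box, of content $a-b$. So $\sum_{q\ne p}s_{pq}$ acts by $a-b$ for $p=n$, and by conjugation for all $p$. Hence every $\wti\epsilon_p$ acts by zero, and the Dirac cohomology is all of $[a^b]\otimes\CS$. By Theorem \ref{t:dirac}(2), it has type $\eta(a,b)$. It is also stable under tensoring with $\sgn$, because $\CS$ is.
\end{proof}

\section{Tensor squares (rectangular case)}\label{s:rect}

\subsection{Cutting a rectangle}
For $\beta\subset(a^b)$, let $\beta^c=(a-\beta_b,\dots,a-\beta_1)$.

\begin{lemma}\label{l:cut}
The module $(\Sigma^{\eta(a,b)})^2$ contains every constituent of
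\[
\Ind_{S_{|\beta|}\times S_{|\beta^c|}}^{S_{ab}}\bigl([\beta]^2\boxtimes([\beta^c]^2\otimes\sgn)\bigr).
\]
\end{lemma}

\begin{proof}
By Proposition \ref{p:rect} and (\ref{e:square}), it contains every constituent of
\[
[a^b]^2\otimes\Ind(\triv\boxtimes\sgn)=\Ind\bigl(([a^b]|_{S_{|\beta|}\times S_{|\beta^c|}})^2\otimes(\triv\boxtimes\sgn)\bigr).
\]
The restriction of $[a^b]$ contains $[\beta]\boxtimes[\beta^c]$, since the skew diagram $(a^b)/\beta$ is a rotation of $\beta^c$.
\end{proof}

\subsection{The spin Saxl conjecture}
We use the following statement.

\begin{theorem}[\cite{OAI1}]\label{t:linearsaxl}
For every $k$, the module $[\rho_k]^2$ is universal.
\end{theorem}

For $k\le3$ this is classical, being a statement about the character tables of $S_3$ and $S_6$.

\begin{proof}[Proof of Theorem \ref{t:saxl}]
The two partitions are $\eta(k,k)$ and $\eta(k+1,k)$. Apply Lemma \ref{l:cut} with $\beta=\rho_k$. Then $\beta^c$ is $\rho_{k-1}$ or $\rho_k$, respectively. By Theorem \ref{t:linearsaxl}, the inducing module is universal for $S_{|\beta|}\times S_{|\beta^c|}$. By Frobenius reciprocity, the induced module is universal too.
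\end{proof}

\subsection{Two rows}
For $a\ge2$ put $B_a=\eta(a,2)=(a+1,a-1)$.

\begin{proposition}\label{p:band}
The module $(\Sigma^{B_a})^2$ contains $[\pi]$ for every partition $\pi$ of $2a$ with $d(\pi)\le4$.
\end{proposition}

\begin{proof}
By \cite{GWXZ,Ma}, the constituents of $[b,b]^2$ are the $[\gamma_1,\gamma_2,\gamma_3,\gamma_4]$ with all four entries even or all four odd. A partition of $2b-1$ with four entries has exactly one entry whose parity differs from the other three. Increasing that entry by one gives such a $\gamma$. Restricting to $S_{2b-1}$, we conclude that $[b,b-1]^2$ contains every $[\alpha]$ with $\ell(\alpha)\le4$.

Let $\alpha$ be $(\pi_1,\dots,\pi_4)$ if this has odd size, and otherwise let $\alpha$ be obtained from it by removing one corner. Write $|\alpha|=2b-1$, so that $1\le b\le a$. Since $\pi_5\le4$, each row of $\pi/\alpha$ has at most four boxes. So $\pi/\alpha$ can be removed in four vertical strips. By Pieri's rule, $[\pi]$ occurs in $\Ind([\alpha]\boxtimes[\alpha'])$ for some $\alpha'$ with at most four columns.

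Now take $\beta=(b,b-1)\subset(a,a)$, so that $\beta^c=(a-b+1,a-b)$. By the first paragraph, $[\alpha]$ occurs in $[\beta]^2$ and $[\alpha']$ occurs in $[\beta^c]^2\otimes\sgn$. Apply Lemma \ref{l:cut}.
\end{proof}

\section{Products of harmonic spinors}\label{s:products}
In this section $\lambda$ is a strict partition of $n=|A|$, and $m=\ell(\lambda)$.

\subsection{Supports and leading terms}

\begin{lemma}\label{l:support}
Suppose $f\in M^\lambda\otimes\CS$ has type $\kappa$ on $P$, and $f(x)\ne0$. Then for every $b$,
\[
\#\{p\in P: x(p)\le b\}\le\kappa_1+\dots+\kappa_b.
\]
\end{lemma}

\begin{proof}
Restrict $f$ to the words that agree with $x$ outside $P$. This is an $\wti S_P$-map to a sum of copies of $M^\beta\otimes\CS_P$, where $\beta$ is the content of $x|_P$. Apply Theorem \ref{t:sergeev}(1).
\end{proof}

Fix a total order on $A$, and use it to identify $A$ with $\{1,\dots,n\}$. For a path $T=(\kappa^p)$ to $\lambda$, let $\CH_T$ be the space of $f\in\CH^\lambda$ that have type $\kappa^p$ on $\{1,\dots,p\}$ for every $p$. By Theorem \ref{t:branch},
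\begin{equation}\label{e:paths}
\CH^\lambda=\bigoplus_T\CH_T.
\end{equation}
Let $x_T$ be the word whose value at $p$ is the row of the box $\kappa^p/\kappa^{p-1}$.

\begin{lemma}\label{l:leading}
The map $\CH_T\to\CS$, $f\mapsto f(x_T)$, is bijective.
\end{lemma}

\begin{proof}
By (\ref{e:paths}) and Theorem \ref{t:sergeev}(3), it is enough to prove injectivity for all $T$. We use induction on $n$.

Let $0\ne f\in\CH_T$, and let $f_j$ be its restriction to the words with $x(n)=j$. Put $A'=A\setminus\{n\}$. As a $C(A')$-module, $\CS$ is the sum of two copies of $\CS_{A'}$. So $f_j$ is a pair of elements of $M^{\lambda(j)}\otimes\CS_{A'}$, where $\lambda(j)$ is $\lambda$ with its $j$-th entry lowered by one. From (\ref{e:raise}), for $a<b$,
\[
(E_{ab}f)_j=E_{ab}f_j+\delta_{aj}f_b,\qquad
(\overline E_{ab}f)_j=\overline E_{ab}f_j+\delta_{aj}c_nf_b .
\]
The left sides vanish by Theorem \ref{t:sergeev}(2). Let $j$ be maximal with $f_j\ne0$. Then all raising operators kill $f_j$, so $f_j$ has type $\lambda(j)$ on $A'$.

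On the other hand, $f\mapsto f_j$ is an $\wti S_{A'}$-map, so $f_j$ has type $\kappa^p$ on $\{1,\dots,p\}$ for all $p<n$. Hence $\lambda(j)=\kappa^{n-1}$, that is, $j=x_T(n)$. By induction, $f(x_T)=f_j(x_T|_{A'})\ne0$.
\end{proof}

\subsection{Extension from a fibre}
Divide $\{1,\dots,m\}$ into consecutive intervals $I_1<\dots<I_t$. A sequence $\kappa$ with $m$ entries is then a concatenation, which we write as $(\kappa^1|\cdots|\kappa^t)$. Let $\lambda=(\beta^1|\cdots|\beta^t)$ and $n_i=|\beta^i|$.

Let $\bA=(A_1,\dots,A_t)$ be an ordered partition of $A$ with $|A_i|=n_i$. Denote by $\res_\bA$ the restriction of functions to the words $x$ with $x(A_i)\subset I_i$ for all $i$. We identify its target with $\bigotimes_i(M^{\beta^i}\otimes\CS_{A_i})$ by
\[
(y_1\otimes\dots\otimes y_t)(x)=y_1(x|_{A_1})\cdots y_t(x|_{A_t}).
\]
Lifts of even permutations of $A_i$ act on the $i$-th factor alone, and so do the idempotents $e_{P,\kappa}$ with $P\subset A_i$. The \emph{fibre} at $\bA$ is
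\begin{equation}
F_\bA=\CH^{\beta^1}(A_1)\otimes\dots\otimes\CH^{\beta^t}(A_t).
\end{equation}

\begin{lemma}\label{l:restrict}
Suppose $f\in M^\lambda\otimes\CS$ has type $\kappa=(\kappa^1|\cdots|\kappa^t)$ on $P$, and $|\kappa^i|=|P\cap A_i|$ for all $i$. Then $\res_\bA f$ has type $\kappa^i$ on $P\cap A_i$ for all $i$. In particular, $\res_\bA(\CH^\lambda)\subset F_\bA$.
\end{lemma}

\begin{proof}
The idempotents attached to the sets $P\cap A_i$ commute with one another, with $e_{P,\kappa}$, and with $\res_\bA$. So we may assume that $f$ has a type $\alpha^i$ on each $P\cap A_i$, and that $\res_\bA f\ne0$. Then $\ell(\alpha^i)\le|I_i|$ by Theorem \ref{t:sergeev}(1).

By Theorem \ref{t:branch}, $\alpha^1\subset\kappa$. Hence $\alpha^1\subset\kappa^1$, and comparing sizes gives $\alpha^1=\kappa^1$. By the same theorem, $f$ has type $(\kappa^2|\cdots|\kappa^t)$ on $P\setminus A_1$. Repeating the argument gives $\alpha^i=\kappa^i$ for all $i$.
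\end{proof}

\begin{proposition}\label{p:extend}
Let $\emptyset=P_0\subset P_1\subset\dots\subset P_N=A$. Suppose $y\in F_\bA$ has type $\kappa^{s,i}$ on $P_s\cap A_i$, where $\kappa^{s,i}$ is written with $|I_i|$ entries. Suppose also that every $\kappa^s=(\kappa^{s,1}|\cdots|\kappa^{s,t})$ is a strict partition. Then $y=\res_\bA f$ for some $f\in\CH^\lambda$ that has type $\kappa^s$ on $P_s$ for every $s$.
\end{proposition}

\begin{proof}
Order $A$ so that every $P_s$ is an initial segment. Within $P_s\setminus P_{s-1}$, put the elements of $A_1$ first, then those of $A_2$, and so on. By (\ref{e:paths}) for the induced orders, we may assume $y\in\CH_{T_1}\otimes\dots\otimes\CH_{T_t}$, where $T_i$ is a path to $\beta^i$ through all the $\kappa^{s,i}$.

To an initial segment $P$ attach the concatenation of the terms of the $T_i$ of sizes $|P\cap A_i|$. For some $s$ and $i$ it has the form
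\[
(\kappa^{s,1}|\cdots|\kappa^{s,i-1}|\,\gamma\,|\kappa^{s-1,i+1}|\cdots|\kappa^{s-1,t}),\qquad \kappa^{s-1,i}\subset\gamma\subset\kappa^{s,i}.
\]
This is a strict partition: at the junctions to the left of $\gamma$ compare with $\kappa^s$, and at those to the right compare with $\kappa^{s-1}$. We obtain a path $T$ to $\lambda$ through all the $\kappa^s$.

By Lemma \ref{l:restrict}, $\res_\bA$ maps $\CH_T$ into $\bigotimes_i\CH_{T_i}$. The word $x_T$ is made up of the words $x_{T_i}$. By Lemma \ref{l:leading}, evaluation at $x_T$ maps both spaces bijectively onto $\CS=\bigotimes_i\CS_{A_i}$. Therefore $\res_\bA(\CH_T)=\bigotimes_i\CH_{T_i}$, and this space contains $y$.
\end{proof}

\subsection{Blocks}

\begin{definition}\label{d:blocks}
A \emph{block} is a \emph{row} $(r)$, a \emph{band} $B_a$, or one of the two \emph{caps} $(3,1)$ and $(2,1)$. We attach numbers to blocks as follows:
\[
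\begin{array}{c|ccc}
&\delta&v&w\\ \hline
\text{row }(r)&0&r+1&r+1\\
\text{band }B_a&2&a-2&a+4\\
\text{cap}&-&-&4
\end{array}
\]
A concatenation of blocks $\lambda=(\beta^1|\cdots|\beta^t)$ is \emph{admissible} if no block before the last is a cap, and
\begin{equation}\label{e:admissible}
v(\beta^i)\ge w(\beta^{i+1})+3\qquad(1\le i<t).
\end{equation}
Such a $\lambda$ is a strict partition. The partition $(3,1)$ may be used either as a cap or as the band $B_2$.
\end{definition}

\begin{definition}
A \emph{height function} for $y\in\CH^\beta(A)$ is a map $h:A\to\bZ_{>0}$ such that, for every integer $s\ge0$, the vector $y$ has a type $\kappa(s)\subset\beta$ on $\{h\le s\}$ with $\kappa(s)_1\le s$. It has \emph{lag} $\delta$ if moreover $\kappa(s)_\ell\ge\min(s-\delta,\beta_\ell)$ for all $s\ge0$, where $\ell=\ell(\beta)$.
\end{definition}

\begin{lemma}\label{l:heights}
Let $\beta$ be a block. Then $\CH^\beta\otimes\CH^\beta$ is spanned by tensors $y\otimes y'$ for which $y,y'$ have height functions $h,h'$ with $h+h'\le w(\beta)$. If $\beta$ is a row or a band, one can also require that $h,h'$ have lag $\delta(\beta)$ and that $h+h'\ge v(\beta)+2\delta(\beta)$.
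\end{lemma}

\begin{proof}
\emph{Rows.} Every vector of $\CH^{(r)}=\CS$ has type $(j)$ on every set of $j$ elements. Let $h$ be a bijection onto $\{1,\dots,r\}$, and let $h'=r+1-h$.

\emph{Bands.} The module $[a,a]$ is spanned by polytabloids $u_{\mathfrak m}$, where the perfect matching $\mathfrak m$ of $A$ records the columns. If $P$ is a union of $j\ge1$ edges of $\mathfrak m$, then $u_{\mathfrak m}$ generates $[j,j]$ under $S_P$. By Proposition \ref{p:rect}, the vectors of $u_{\mathfrak m}\otimes\CS$ have type $(j+1,j-1)$ on every such $P$. By the same proposition, $\CH^{B_a}$ is a sum of homomorphic images of $[a,a]\otimes\CS$. So $\CH^{B_a}$ is spanned by vectors that have these types for some matching.

Let $y,y'$ be two such vectors, with matchings $\mathfrak m,\mathfrak m'$. The union of the matchings is a disjoint union of alternating cycles, a common edge counting as a cycle of length two. Label the edges of a cycle of length $2l$, in cyclic order, by
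\[
1,2,\dots,l,l,\dots,2,1.
\]
Each matching receives each label once, and adjacent labels differ by at most one. Shift the labels in successive cycles so that each matching is numbered by $1,\dots,a$. Let $e(p),e'(p)$ be the numbers of the edges of $\mathfrak m,\mathfrak m'$ at $p$. Then $h=e+1$ and $h'=a+2-e'$ are height functions of lag $2$, and $a+2\le h+h'\le a+4$.

\emph{Caps.} For $(2,1)$ take $h=h'=2$.

For $(3,1)$ take $A=\{1,2,3,4\}$, and let $N_q\subset\CH^{(3,1)}$ consist of the vectors of type $(2,1)$ on $A\setminus\{q\}$. There are two paths to $(3,1)$, one of them through $(2,1)$. So $\dim N_q=\frac12\dim\CH^{(3,1)}$ by Lemma \ref{l:leading}. Write $f(p)$ for the value of $f$ at the word with the letter $2$ at $p$. By Lemma \ref{l:support}, $f(q)=0$ for $f\in N_q$. If $f\in N_1\cap N_2$, the raising operators give
\[
f(3)+f(4)=0,\qquad c_3f(3)+c_4f(4)=0.
\]
As $c_3-c_4$ is invertible, $f=0$. Thus $\CH^{(3,1)}=N_1\oplus N_2$, and likewise $\CH^{(3,1)}=N_3\oplus N_4$. It remains to treat $y\in N_q$ and $y'\in N_{q'}$ with $q\ne q'$. Put $h(q')=1$, $h(q)=3$, $h=2$ elsewhere, and $h'=4-h$.
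\end{proof}

\subsection{Proof of Theorem \ref{t:product}}
The multiplication map is
\begin{equation}\label{e:mult}
\CH^\lambda\otimes\CH^\lambda\to\bigoplus_\bB F_\bB\otimes F_\bB,\qquad
f\otimes f'\mapsto(\res_\bB f\otimes\res_\bB f')_\bB,
\end{equation}
where $\bB$ runs over the ordered partitions of $A$ into sets of sizes $n_1,\dots,n_t$. It is $S_A$-equivariant, and its target is induced from one summand $F_\bA\otimes F_\bA$.

For $\wti w_i\in\wti S_{A_i}$, the trace of $\wti w_1\cdots\wti w_t$ on $F_\bA$ is the product of the traces of the $\wti w_i$ on the $\CH^{\beta^i}$. This is clear if all the $\wti w_i$ are even, and otherwise both sides vanish because of the parity gradings. So the target of (\ref{e:mult}) is the induced module in the theorem. It remains to show that the image contains the summand $F_\bA\otimes F_\bA$.

For each $i$ choose $y_i,y_i',h_i,h_i'$ as in Lemma \ref{l:heights}, and put $y=\bigotimes y_i$ and $y'=\bigotimes y_i'$. The tensors $y\otimes y'$ span $F_\bA\otimes F_\bA$. Write $\delta_i,v_i,w_i$ for the numbers attached to $\beta^i$, and set
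\[
o_1=0,\qquad o_{i+1}=o_i+\delta_i+1.
\]
Define functions $H,H'$ on $A$ by $H=h_i+o_i$ and $H'=h_i'+o_i$ on $A_i$. Let $P_s=\{H\le s\}$, and let $\kappa^{s,i}\subset\beta^i$ be the type of $y_i$ on $P_s\cap A_i$.

We check the hypothesis of Proposition \ref{p:extend}. Suppose the first entry $z$ of $\kappa^{s,i+1}$ is nonzero. Then
\[
z\le s-o_{i+1}<s-o_i-\delta_i.
\]
Also $z\le\beta^{i+1}_1$, which is less than the last part of $\beta^i$. Since $h_i$ has lag $\delta_i$, the last entry of $\kappa^{s,i}$ exceeds $z$. So $\kappa^s=(\kappa^{s,1}|\cdots|\kappa^{s,t})$ is strict.

We obtain $f\in\CH^\lambda$ with $\res_\bA f=y$ and with type $\kappa^s$ on each $P_s$. In the same way, $y'$ and $H'$ give $f'\in\CH^\lambda$.

Suppose that $\res_\bB f$ and $\res_\bB f'$ are both nonzero. Fix $i$, and let $U$ and $V$ be the unions of the first $i$ sets of $\bA$ and of $\bB$. Lemma \ref{l:support}, with $b=|I_1|+\dots+|I_i|$, gives $|V\cap P_s|\le|U\cap P_s|$ for all $s$. As $|U|=|V|$, it follows that $\sum_VH\ge\sum_UH$. The same holds for $H'$, so
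\begin{equation}\label{e:compare}
\sum_V(H+H')\ge\sum_U(H+H').
\end{equation}
On the other hand, Lemma \ref{l:heights} and (\ref{e:admissible}) give, for every $j<t$,
\[
\min_{A_j}(H+H')\ge v_j-2+2o_{j+1}>w_{j+1}+2o_{j+1}\ge\max_{A_{j+1}}(H+H').
\]
Thus $U$ is the unique set of its size on which the sum of $H+H'$ is maximal. By (\ref{e:compare}), $V=U$. Since $i$ was arbitrary, $\bB=\bA$.

Therefore (\ref{e:mult}) sends $f\otimes f'$ to the element with component $y\otimes y'$ at $\bA$ and zero elsewhere. \qed

\begin{example}
If consecutive parts of $\lambda$ differ by at least $3$, all blocks may be taken to be rows. Then $(\Sigma^\lambda)^2$ contains every constituent of $M^\lambda\otimes\wedge^\bullet\bC^n$. This is a spin counterpart of the dominance theorems of \cite{Ik,LS}.
\end{example}

\section{Tensor squares (general case)}\label{s:universal}

\subsection{Adding a block}
Put $c(m)=\lceil2\sqrt{m+1}\,\rceil$ for $m\ge0$.

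\begin{lemma}\label{l:add}
Let $U$ be a universal $S_m$-module. Let $V$ be an $S_N$-module containing every $[\pi]$ with $d(\pi)\le d$. If $N\le d^2+d\,c(m)$, then $\Ind_{S_N\times S_m}^{S_{N+m}}(V\boxtimes U)$ is universal.
\end{lemma}

\begin{proof}
Let $\mu$ be a partition of $N+m$. Let $\nu$ be what remains after deleting its first $d$ rows and first $d$ columns. If $|\nu|\ge m+1$, then $\nu_1+\ell(\nu)\ge c(m)$, because $\nu_1\ell(\nu)\ge|\nu|$. This gives the contradiction
\[
|\mu|\ge|\nu|+d^2+d(\nu_1+\ell(\nu))>m+N.
\]
So the first $d$ principal hooks of $\mu$ have at least $N$ boxes, and there is $\pi\subset\mu$ of size $N$ with $d(\pi)\le d$. The restriction of $[\mu]$ contains $[\pi]\boxtimes[\sigma]$ for some $\sigma$, and this occurs in $V\boxtimes U$.
\end{proof}

Call an admissible $\lambda$ \emph{good} if the induced module in Theorem \ref{t:product} is universal. Then $(\Sigma^\lambda)^2$ is universal as well. The induced module does not depend on the order of its factors, so Lemma \ref{l:add} can be applied to the blocks in any order. By (\ref{e:square}) and Proposition \ref{p:band}, a universal $S_m$-module stays universal when we add
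\begin{equation}\label{e:rule}
\text{a row }(r)\text{ with }r\le1+c(m),\quad\text{or a band }B_a\text{ with }a\le8+2c(m).
\end{equation}
For this purpose the cap $(3,1)$ counts as $B_2$.

\subsection{Initial cases}

\begin{lemma}\label{l:table}
The partitions in Table \ref{ta:good} are good.
\end{lemma}

\begin{table}[h]
\caption{Good partitions. In each line $n$ increases in steps of two.\label{ta:good}}
\begin{tabular}{|c|l|c|c|}
\hline
parity of $\lambda$&$\lambda$&$a$&$n$\\ \hline
even&$(B_a)$&$2,\dots,12$&$4,\dots,24$\\
&$(B_a|3,1)$&$9,\dots,18$&$22,\dots,40$\\ \hline
even&$(B_a|1)$&$7,\dots,14$&$15,\dots,29$\\
&$(B_a|3)$&$9,\dots,16$&$21,\dots,35$\\
&$(B_a|7|3,1)$&$13,\dots,18$&$37,\dots,47$\\
&$(B_a|B_7|1)$&$16,\dots,24$&$47,\dots,63$\\ \hline
odd&$(B_a|2)$&$8,\dots,16$&$18,\dots,34$\\
&$(B_a|6|3,1)$&$12,\dots,22$&$34,\dots,54$\\
&$(B_a|B_8|2)$&$17,\dots,25$&$52,\dots,68$\\ \hline
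odd&$(B_a|2,1)$&$9,10$&$21,23$\\
&$(B_a|4|1)$&$10,\dots,18$&$25,\dots,41$\\
&$(B_a|5|2)$&$11,\dots,20$&$29,\dots,47$\\
&$(B_a|9|6|3,1)$&$15,\dots,22$&$49,\dots,63$\\
&$(B_a|B_9|2,1)$&$18,\dots,25$&$57,\dots,71$\\ \hline
\end{tabular}
\end{table}

\begin{proof}
Condition (\ref{e:admissible}) reads $r\ge r'+3$ for $(r|r')$, $a\ge r+6$ for $(B_a|r)$, and $a\ge a'+9$ for $(B_a|B_{a'})$. A final cap behaves like the row $(3)$. So every entry is admissible.

The values of $c$ that we need are
\[
\begin{array}{c|ccccccccccc}
m&0&1&2&3&4&5&7&10&15&18&21\\ \hline
c(m)&2&3&4&4&5&5&6&7&8&9&10
\end{array}
\]
If the cap $(2,1)$ does not occur, start from $m=0$ and apply (\ref{e:rule}) to the blocks from right to left. The rows $(7)$ and $(9)$ are exceptions to this order: they are added last, when $m\ge30$.

Next consider $(B_a|2,1)$ with $a=9,10$. The two representations $\langle2,1\rangle_\pm$ are one-dimensional, and $(\Sigma^{(2,1)})^2$ contains $\triv$ and $\sgn$. A partition $\mu$ of $21$ or $23$ contains $(3)$ or $(1^3)$. So the restriction of $[\mu]$ to $S_{2a}\times S_3$ contains $[\pi]\boxtimes\triv$ or $[\pi]\boxtimes\sgn$ for some $\pi$. Since $|\pi|<25$, we have $d(\pi)\le4$, and Proposition \ref{p:band} applies.

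The last line of the table now follows from (\ref{e:rule}) with $m=21$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Fix the parities of $n$ and $\lambda$, that is, one of the four parts of Table \ref{ta:good}. Let $m_0=4,15,18$ or $21$ be its smallest value of $n$. We prove the following by induction, for all $n\ge m_0$ with $n\equiv m_0\pmod2$:
\begin{quote}
there is a good partition of $n$, of the given parity, whose first block is a band $B_a$ with $a\le2c(n)-3$.
\end{quote}
The entries of the table have $2\le a\le25$ and $n\ge2a$. So they satisfy $2c(n)\ge4\sqrt{2a}\ge a+3$, as required.

Put $G(m)=m+4c(m)+12$. The four values of $G(m_0)$ are $36,59,66,73$, so the table covers every $n<G(m_0)$ under consideration. Suppose $n\ge G(m_0)$. Let $m\ge m_0$ be maximal with $m\equiv n\pmod2$ and $G(m)\le n$, and write $c=c(m)$. Since $m\ge4$, we have $c(m+2)\le c+1$. Hence $n<G(m+2)\le G(m)+6$, and the integer $a=(n-m)/2$ satisfies
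\[
2c+6\le a\le2c+8.
\]

By induction there is a good partition $\lambda'$ of $m$, of the given parity, which begins with a band $B_{a'}$ with $a'\le2c-3$. As $a\ge a'+9$, the partition $\lambda=(B_a|\lambda')$ is admissible. It is good by (\ref{e:rule}). It has the parity of $\lambda'$, because the two parts of $B_a$ are both even or both odd. Finally, $4(m+1)>(c-1)^2$ gives
\[
4(n+1)>(c-1)^2+16c+48=(c+7)^2.
\]
So $c(n)\ge c+8$, and $a\le2c(n)-3$. This completes the induction.

We have found even good partitions for all even $n\ge4$ and all odd $n\ge15$, and odd good partitions for all $n\ge20$. For $n=9$ use $\lambda=(5,3,1)$ and Theorem \ref{t:saxl}, which in this case needs only the classical cases of Theorem \ref{t:linearsaxl}. The last assertion of Theorem \ref{t:main} holds because, for odd $\lambda$, the restriction of $\Sigma^\lambda$ to $\wti A_n$ is twice an irreducible representation. \qed

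\begin{example}
For $n=100$ and even $\lambda$, the induction gives $m=36$ and $a=32$. Thus the square of $\langle33,31,17,15,3,1\rangle$ contains every irreducible representation of $S_{100}$.
\end{example}

\begin{remark}\label{r:small}
The odd partitions $(4|1)$, $(5|2)$, $(6|3,1)$ and $(B_8|2)$ are good by (\ref{e:rule}), and Theorem \ref{t:saxl} applies to the odd partition $(6,4,2)$. So (C) also holds for $n=5,7,10,12,18$. The values not treated here are $n=6,8,9,11,13,14,15,16,17,19$.
\end{remark}

\end{document}
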